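\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ttt}{\mathbf{t}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{N}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\multProj}{MultiProj}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
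\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Why are multidegrees positive?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a closed subscheme of a product of projective spaces over any field.
Castillo, Cid-Ruiz, Li, Monta\~no and Zhang determined which multidegrees of $X$ are positive, in terms of the dimensions of the projections of its components.
We give a short proof of their theorem that needs only Hilbert polynomials and transcendence degrees.
The inductive step consists of adjoining one affine coordinate to the ground field.
The version for mixed multiplicities over an Artinian local ring is obtained as well.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\kk$ and a nonempty closed subscheme $X$ of $\PP=\PP_\kk^{m_1}\times_\kk\cdots\times_\kk\PP_\kk^{m_p}$.
Each $\bn=(n_1,\ldots,n_p)\in\NN^p$ whose entries add up to $\dim(X)$ gives a \emph{multidegree} $\deg_\PP^\bn(X)\ge 0$ (see Definition~\ref{def_mult}).
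Geometrically, it is the intersection number of $X$ with $n_i$ hyperplanes from the $i$-th factor, for $i=1,\ldots,p$.

\medskip

These numbers were introduced by van der Waerden \cite{vdW}.
Their positivity was studied for $p=2$ by Trung \cite{Trung} and Huh \cite{Huh}, and was characterized in general by Castillo, Cid-Ruiz, Li, Monta\~no and Zhang \cite{CCLMZ}.
The purpose of this note is to give a simpler proof of that characterization.
For a subset $J$ of $[p]:=\{1,\ldots,p\}$, put $\bn(J):=\sum_{j\in J}n_j$ and write
$$
\Pi_J:\PP\longrightarrow\prod_{j\in J}\PP_\kk^{m_j}
$$
for the projection.
We abbreviate $|\bn|:=\bn([p])$.

\begin{headthm}[{\cite[Theorem A]{CCLMZ}}]\label{thmA}
Let $X\subseteq\PP$ be a closed subscheme over an arbitrary field $\kk$, and let $\bn\in\NN^p$ satisfy $|\bn|=\dim(X)$.
The multidegree $\deg_\PP^\bn(X)$ is positive exactly when some irreducible component $Y$ of $X$ has both of the following properties:
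\begin{enumerate}
\item[\rm(a)] $\dim(Y)=\dim(X)$;
\item[\rm(b)] $\bn(J)\le\dim(\Pi_J(Y))$ for all $J\subseteq[p]$.
\end{enumerate}
\end{headthm}

The hard part is to show that (b) is sufficient when $X$ is integral.
In \cite{CCLMZ} this is done by cutting with hyperplanes.
There, the projections of a general section are controlled by Grothendieck's Connectedness Theorem, irreducibility is preserved by a generic form of Bertini's Theorem, and generic freeness compares the general section with the generic one.
The other approaches known to us restrict the field and also need substantial tools.
Over $\mathbb{C}$, the theorem follows from transversality results of Kaveh and Khovanskii \cite[Theorems 2.14, 2.19]{KK}, and Hu and Xiao \cite{HX} extended it to nef classes on K\"ahler manifolds using Hodge index inequalities.
Over algebraically closed fields, Br\"and\'en and Huh \cite{BH} used Lorentzian polynomials to show that the positive multidegrees of a variety are indexed by a polymatroid, and He \cite{He} proved the criterion with tropical intersection theory and a lifting theorem of Osserman and Payne.
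Cid-Ruiz \cite{CRtrop} has recently generalized He's tropical result, with Theorem~\ref{thmA} as an input.

\medskip

We keep the induction on the dimension from \cite{CCLMZ}, but change the inductive step.
Since only a lower bound is wanted, there is no need to understand a whole hyperplane section: one component is enough.
If an affine coordinate $u$ of the first factor is transcendental over $\kk$, then the function field of $X$, with the same coordinates, defines a variety over $\kk(u)$ of dimension $\dim(X)-1$.
This variety is a component of a hyperplane section, namely the moving part of the pencil defined by $u$.
It is integral by construction, and the dimensions of its projections are transcendence degrees inside the original function field.
So the proof reduces to one exact sequence (Lemma~\ref{lem_pencil}) and a rule for choosing $u$ (Lemma~\ref{lem_choice}).
No Bertini, connectedness or Hodge index theorem is used.
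No general element is chosen either, so finite fields need no separate treatment.

\medskip

The same argument gives the algebraic form of the criterion.

\begin{headthm}[{\cite[Theorem B]{CCLMZ}}]\label{thmB}
Let $R$ be a standard $\NN^p$-graded algebra over an Artinian local ring $A$.
Put $\mm_j:=([R]_{\ee_j})$, $\nn:=\mm_1\cap\cdots\cap\mm_p$ and $d:=\dim\big(R/(0:_R\nn^\infty)\big)$, and let $\bn\in\NN^p$ satisfy $|\bn|=d-p$.
The mixed multiplicity $e(\bn;R)$ is positive exactly when some minimal prime $\fP$ of $(0:_R\nn^\infty)$ has both of the following properties:
\begin{enumerate}
\item[\rm(a)] $\dim(R/\fP)=d$;
\item[\rm(b)] $\bn(J)\le\dim\big(R/(\fP+\sum_{j\notin J}\mm_j)\big)-|J|$ for all $J\subseteq[p]$.
\end{enumerate}
\end{headthm}

Both ingredients of our inductive step are classical, and what we contribute is their use together in this problem.
Viewing the generic member of a pencil as a variety over $\kk(u)$ is the method of Zariski \cite{Zariski}.
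The choice of $u$ is the standard ``tight set'' argument for submodular functions (see \cite{Edmonds}), and amounts to one step in a proof of Rado's theorem on independent transversals \cite{Rado}.
We prove both in full.

\smallskip

Section~\ref{sec_prelim} recalls the definitions and fixes coordinates.
Section~\ref{sec_main} contains the proofs.
We end the Introduction with an example showing that the choice of $u$ matters.

\begin{example}
Let $X=V(x_0w_1-x_1w_0)\subset\PP_\kk^2\times_\kk\PP_\kk^1$ be the blow-up of the plane at $[0:0:1]$, and let $\bn=(1,1)$.
The function field is $\kk(a,b)$, and the generic point is $([1:a:b],[1:a])$.

Take $u=a$.
The section of $X$ by $x_1=zx_0$, with $z$ an indeterminate, is the union of the exceptional curve and a moving line.
That line projects to a point of $\PP^1$, so its multidegree of type $(0,1)$ is zero and we learn nothing.

Take $u=b$ instead.
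Over $\kk(b)$, the point $([1:a:b],[1:a])$ is the generic point of a curve that maps isomorphically onto $\PP^1$, and this gives $\deg_\PP^\bn(X)\ge1$.
The rule of Lemma~\ref{lem_choice} selects $b$: as $n_2\le\dim(\Pi_{\{2\}}(X))$ is an equality, it asks that $u$ be transcendental over the function field $\kk(a)$ of $\Pi_{\{2\}}(X)$.
\end{example}

\section{Notation and Preliminaries}\label{sec_prelim}

We write $\ee_1,\ldots,\ee_p$ for the standard basis of $\ZZ^p$, and $\nu\gg\mathbf 0$ means that all entries of $\nu$ are large.
An $\NN^p$-graded $A$-algebra $R$ is \emph{standard} if $[R]_{\mathbf 0}=A$ and $R$ is generated over $A$ by finitely many elements with degrees among the $\ee_i$.
The points of the scheme $\multProj(R)$ are the graded primes of $R$ that contain none of the $[R]_{\ee_i}$.

\subsection{Hilbert polynomials}

Apart from textbook algebra, we quote only the theorem on which the definition of multidegrees rests.

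\begin{theorem}[{\cite[Theorem 4.1]{HHRT}, \cite[Theorem 3.4]{CRmixed}}]\label{thm_Hilb}
Let $R$ be a standard $\NN^p$-graded algebra over an Artinian local ring $A$, and let $M$ be a finitely generated $\ZZ^p$-graded $R$-module.
There is a polynomial $P_M\in\QQ[t_1,\ldots,t_p]$ with $P_M(\nu)=\operatorname{length}_A([M]_\nu)$ for $\nu\gg\mathbf 0$.
Its terms of highest total degree have nonnegative coefficients.
Moreover, $\deg(P_R)=\dim(\multProj(R))$.
\end{theorem}

Let $\Delta_iP(\ttt):=P(\ttt)-P(\ttt-\ee_i)$ and $\Delta^\bn:=\Delta_1^{n_1}\cdots\Delta_p^{n_p}$.

\begin{definition}\label{def_mult}
For $\bn\in\NN^p$ with $|\bn|\ge\deg(P_M)$, the \emph{mixed multiplicity} of $M$ of type $\bn$ is the constant
$$
e(\bn;M):=\Delta^\bn P_M=n_1!\cdots n_p!\cdot\big(\text{coefficient of $t_1^{n_1}\cdots t_p^{n_p}$ in $P_M$}\big)\ge0.
$$
If $X\subseteq\PP$ has multihomogeneous coordinate ring $R$ and $|\bn|=\dim(X)$, then $\deg_\PP^\bn(X):=e(\bn;R)$.
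\end{definition}

The number $e(\bn;M)$ is zero if $|\bn|>\deg(P_M)$, and it is unchanged by shifting the grading of $M$.
For a graded submodule $N\subseteq M$ we have $P_M=P_N+P_{M/N}$, and the highest terms on the right cannot cancel.
So $|\bn|\ge\deg(P_M)$ implies that both summands have degree at most $|\bn|$, and that
\begin{equation}\label{eq_add}
e(\bn;M)=e(\bn;N)+e(\bn;M/N)\ge e(\bn;M/N).
\end{equation}

\subsection{Varieties in affine coordinates}

The following notation keeps the coordinates of a variety fixed and lets the ground field vary.
Similar descriptions appear in \cite[Propositions 5.1, 5.4]{CCLMZ}.

\begin{setup}\label{setup}
Let $K$ be a field, and let $S_1,\ldots,S_p$ be finite subsets of $K$, each containing $1$.
Put $S_J:=\bigcup_{j\in J}S_j$ for $J\subseteq[p]$.
Grade the polynomial ring $K[y_1,\ldots,y_p]$ by $\deg(y_i)=\ee_i$.
For every subfield $F\subseteq K$, set
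$$
R_F:=F[S_1y_1,\ldots,S_py_p]\subseteq K[y_1,\ldots,y_p]
\qquad\text{and}\qquad
r_F(J):=\trdeg_F F(S_J).
$$
We call $\bn\in\NN^p$ \emph{admissible over $F$} if $|\bn|=r_F([p])$ and $\bn(J)\le r_F(J)$ for all $J\subseteq[p]$.
\end{setup}

The ring $R_F$ is a standard $\NN^p$-graded domain over $F$.
The dense open subset $y_1\cdots y_p\ne0$ of $\multProj(R_F)$ is $\Spec(F[S_{[p]}])$, and hence
\begin{equation}\label{eq_deg}
\deg(P_{R_F})=r_F([p]).
\end{equation}

\begin{remark}\label{rem_coord}
Every integral closed subscheme $Y\subseteq\PP$ is covered by Setup~\ref{setup}.
Indeed, its coordinate ring $R$ is a domain generated by elements $x_{i,0},\ldots,x_{i,m_i}$ of degree $\ee_i$, which we number so that $x_{i,0}\neq0$.
Let $K$ be the function field of $Y$ and $S_i:=\{x_{i,j}/x_{i,0}\mid 0\le j\le m_i\}$.
The maps
$$
[R]_\nu\longrightarrow[R_\kk]_\nu,\qquad
f\longmapsto \frac{f}{x_{1,0}^{\nu_1}\cdots x_{p,0}^{\nu_p}}\;y_1^{\nu_1}\cdots y_p^{\nu_p}
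$$
form an isomorphism of graded algebras $R\cong R_\kk$.
The function field of $\Pi_J(Y)$ is $\kk(S_J)$, so $\dim(\Pi_J(Y))=r_\kk(J)$.
\end{remark}

\section{A proof of the positivity criterion}\label{sec_main}

Setup~\ref{setup} is in force through Theorem~\ref{thm_integral}, and $F$ denotes a subfield of $K$.
We start with the necessity of the inequalities.
This is a growth estimate, in the spirit of \cite[Theorem 1.7]{Trung} and \cite[Proposition 3.1]{CCLMZ}.

\begin{proposition}\label{prop_necessary}
If $|\bn|=r_F([p])$ and $e(\bn;R_F)>0$, then $\bn$ is admissible over $F$.
\end{proposition}

\begin{proof}
Put $R=R_F$.
Fix $\emptyset\ne J\subsetneq[p]$, and write degrees as $(\alpha,\beta)\in\NN^J\times\NN^{[p]\setminus J}$.
The coefficient of $\prod_{j\in J}t_j^{n_j}$ in $P_R$ is a nonzero polynomial in the remaining variables.
Fix $\beta\gg\mathbf 0$ at which it does not vanish.
Then $P_R(\alpha,\beta)$ has degree at least $\bn(J)$ as a polynomial in $\alpha$.

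Multiplication $[R]_{(\alpha,\mathbf 0)}\otimes_F[R]_{(\mathbf 0,\beta)}\to[R]_{(\alpha,\beta)}$ is onto.
Thus, for $\alpha\gg\mathbf 0$,
$$
0\le P_R(\alpha,\beta)\le Q(\alpha)\cdot\dim_F[R]_{(\mathbf 0,\beta)},
$$
where $Q$ is the Hilbert polynomial of the $\NN^J$-graded algebra $F[S_jy_j\mid j\in J]$.
Letting $\alpha$ tend to infinity along a positive ray on which the leading form of $P_R(\,\cdot\,,\beta)$ is nonzero, we get $\bn(J)\le\deg(Q)$.
Finally, $\deg(Q)=r_F(J)$ by \eqref{eq_deg} for the family $(S_j)_{j\in J}$.
\end{proof}

For sufficiency we need two lemmas.
The first compares mixed multiplicities before and after a coordinate is adjoined to the ground field.

\begin{lemma}\label{lem_pencil}
Suppose that $|\bn|=r_F([p])$ and $n_i\ge1$.
If $u\in S_i$ is transcendental over $F$, then
$$
e(\bn;R_F)\ge e(\bn-\ee_i;R_{F(u)}).
$$
\end{lemma}

\begin{proof}
Let $z$ be an indeterminate.
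The standard graded $F(z)$-algebra $B:=R_F\otimes_FF(z)$ has the same Hilbert polynomial as $R_F$.
It is a localization of $R_F[z]$, hence a domain.
So the nonzero element $h:=uy_i-zy_i\in[B]_{\ee_i}$ gives an exact sequence
$$
0\longrightarrow B(-\ee_i)\xrightarrow{\;h\;}B\longrightarrow B/hB\longrightarrow0,
$$
and $P_{B/hB}=\Delta_iP_{R_F}$, a polynomial of degree at most $|\bn|-1$.
Since $u$ is transcendental over $F$, the substitution $z\mapsto u$ identifies $F(z)$ with $F(u)$ and defines a graded surjection $B\to R_{F(u)}$.
This surjection kills $h$.
By \eqref{eq_add},
\[
e(\bn;R_F)=e(\bn-\ee_i;B/hB)\ge e(\bn-\ee_i;R_{F(u)}).\qedhere
\]
\end{proof}

The second lemma finds a coordinate that preserves admissibility.

\begin{lemma}\label{lem_choice}
Suppose that $\bn$ is admissible over $F$ and $n_i\ge1$.
Then there is an element $u\in S_i$, transcendental over $F$, such that $\bn-\ee_i$ is admissible over $F(u)$.
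\end{lemma}

\begin{proof}
Put $r=r_F$, and call $J\subseteq[p]$ \emph{tight} if $\bn(J)=r(J)$.
The transcendence degree of $S_I$ over $F(S_J)$ is at most its transcendence degree over the smaller field $F(S_{I\cap J})$; that is, $r(I\cup J)-r(J)\le r(I)-r(I\cap J)$.
For tight $I$ and $J$ this gives
$$
r(I\cup J)\le \bn(I)+\bn(J)-\bn(I\cap J)=\bn(I\cup J),
$$
so $I\cup J$ is tight.
The empty set is tight too.
Hence the union $T$ of all tight sets not containing $i$ is tight, and
$$
r(T\cup\{i\})\ge\bn(T)+n_i>r(T).
$$
Therefore some $u\in S_i$ is transcendental over $F(S_T)$, and in particular over $F$.

Put $\bn'=\bn-\ee_i$ and $r'=r_{F(u)}$, so that $r'(J)=\trdeg_FF(S_J,u)-1$.
Then $r'([p])=r([p])-1=|\bn'|$.
If $J\subseteq T$, then $u$ is transcendental over $F(S_J)$, and so $\bn'(J)\le r(J)=r'(J)$.
If $J\not\subseteq T$, then $J$ contains $i$ or is not tight, and in either case $\bn'(J)\le r(J)-1\le r'(J)$.
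\end{proof}

By Remark~\ref{rem_coord}, the next statement contains Theorem~\ref{thmA} for integral $X$.

\begin{theorem}\label{thm_integral}
Let $|\bn|=r_F([p])$.
Then $e(\bn;R_F)>0$ if and only if $\bn$ is admissible over $F$.
\end{theorem}

\begin{proof}
One implication is Proposition~\ref{prop_necessary}.
We prove the other by induction on $|\bn|$, for all subfields $F$ at once.
If $\bn=\mathbf 0$, then $P_{R_F}$ is the constant $e(\mathbf 0;R_F)$, which is positive because $0\ne y_1^{\nu_1}\cdots y_p^{\nu_p}\in[R_F]_\nu$ for all $\nu\in\NN^p$.
Otherwise, pick $i$ with $n_i\ge1$ and take $u$ from Lemma~\ref{lem_choice}.
Lemma~\ref{lem_pencil} and the inductive hypothesis give
\[
e(\bn;R_F)\ge e(\bn-\ee_i;R_{F(u)})>0.\qedhere
\]
\end{proof}

The general statements now follow from the usual additivity over components.

\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmB}]
Let $R$ be a standard $\NN^p$-graded algebra over an Artinian local ring $A$ with residue field $\kk$.
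Put $X=\multProj(R)$ and let $|\bn|=\dim(X)$.
Choose a finite filtration of $R$ by graded ideals whose factors are shifts of modules $R/\fP$, with $\fP$ a graded prime.
Every minimal prime of $R$ occurs, and by \eqref{eq_add} the number $e(\bn;R)$ is the sum of the numbers $e(\bn;R/\fP)\ge0$ over the factors.

Each $R/\fP$ is a standard graded domain over $\kk$, since $A$ has only one prime.
If $\fP\supseteq\nn$, then $\fP$ contains some $\mm_j$ and $P_{R/\fP}=0$.
Otherwise $Y_\fP:=\multProj(R/\fP)$ is an integral closed subscheme of $X$.
Its contribution is zero unless $\dim(Y_\fP)=\dim(X)$, in which case $Y_\fP$ is an irreducible component of $X$.
So Theorem~\ref{thm_integral} and Remark~\ref{rem_coord} show that $e(\bn;R)>0$ if and only if some irreducible component $Y_\fP$ satisfies
\begin{equation}\label{eq_final}
\dim(Y_\fP)=\dim(X)\qquad\text{and}\qquad\bn(J)\le\dim(\Pi_J(Y_\fP))\ \text{ for all }J\subseteq[p].
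\end{equation}
For $A=\kk$ this is Theorem~\ref{thmA}.

For Theorem~\ref{thmB} we only have to translate.
The components of $X$ correspond to the minimal primes of $R$ that do not contain $\nn$, which are the minimal primes of $(0:_R\nn^\infty)$.
For such a prime, write $R/\fP\cong R_\kk$ as in Remark~\ref{rem_coord}.
Then
$$
R\Big/\Big(\fP+\sum_{j\notin J}\mm_j\Big)\cong\kk[S_jy_j\mid j\in J].
$$
This domain has fraction field $\kk(S_J)(y_j\mid j\in J)$, so its dimension is $\dim(\Pi_J(Y_\fP))+|J|$.
Taking $J=[p]$ gives $\dim(R/\fP)=\dim(Y_\fP)+p$, and hence $d=\dim(X)+p$.
Thus \eqref{eq_final} is equivalent to conditions (a) and (b) of Theorem~\ref{thmB}.
\end{proof}

\end{document}
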